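\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\L}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\ua}{\underline\alpha}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\essinf}{essinf}
\DeclareMathOperator{\esssup}{esssup}

\title{Smooth response for random and sequential\\ intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

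\begin{document}
\maketitle

\begin{abstract}
We consider compositions of Liverani--Saussol--Vaienti maps whose parameters are given by a bounded function $\beta\ge0$ over an invertible ergodic system. We show that a random absolutely continuous invariant probability measure (a.c.i.m.) exists precisely when $\beta<1$ with positive probability, and that throughout this range its densities are almost surely $C^\infty$ functions of the parameters. Maps with an infinite invariant measure may occur, and no mixing is required of the driving. Smoothness holds for all $L^q$ observables with $q>1/(1-\essinf\beta)$. This exponent is sharp, and real analyticity can fail. We also treat sequential systems. The main tool is an estimate for the inhomogeneous transfer operator equation that is uniform over all parameter sequences with a given bound.
\end{abstract}

\section{Introduction}

The maps $T_\beta$ of Liverani, Saussol and Vaienti~\cite{LSV} (LSV maps) are the standard model of intermittency. For $\beta>0$ they expand everywhere except at the origin, where a neutral fixed point holds orbits for long times. The absolutely continuous invariant measure is finite for $\beta<1$ and infinite for $\beta\ge1$.

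Linear response is the differentiability of a physical measure with respect to the dynamics, a subject that goes back to Ruelle~\cite{R}. For a single LSV map with $\beta\in(0,1)$ it was proved by Baladi and Todd~\cite{BT}, Bahsoun and Saussol~\cite{BS} and Korepanov~\cite{K}; see also Lepp\"anen~\cite{L}.

This paper concerns random compositions
\[
T_{\beta(\sigma^{n-1}\omega)}\circ\dots\circ T_{\beta(\sigma\omega)}\circ T_{\beta(\omega)},
\]
where $\sigma$ is an invertible ergodic transformation of a probability space $(\Omega,\mathcal F,\PP)$ and $\beta\colon\Omega\to[0,\infty)$ is bounded and measurable. A random a.c.i.m.\ is a measurable family of probability densities $h(\omega)$ such that $T_{\beta(\omega)}$ carries $h(\omega)$ to $h(\sigma\omega)$. We replace $\beta$ by $\beta+\epsilon\delta$ and ask how regular $\epsilon\mapsto h_\epsilon(\omega)$ is for a typical $\omega$.

Dragi\v cevi\'c, Gonz\'alez-Tokman and Sedro~\cite{DGS} proved differentiability at $\epsilon=0$ when all parameters lie in a compact subinterval of $(0,1/2)$. Their observables are bounded, or belong to $L^q(x^{-\alpha}dx)$ with $q>\frac{1-\alpha}{1-2\alpha}$, where $\alpha<1/2$ bounds the parameters from above. Very recently, Dragi\v cevi\'c and Lepp\"anen~\cite{DL} obtained the first derivative in $L^1$, and so for bounded observables, on compact subintervals of $(0,1)$. Annealed linear response for i.i.d.\ compositions is due to Bahsoun, Ruziboev and Saussol~\cite{BRS}. Both quenched results are limited by the largest parameter. On the other hand, Bose, Quas and Tanzi~\cite{BQT} showed that an i.i.d.\ system has an absolutely continuous stationary measure as soon as parameters below $1$ have positive probability.

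Our aim is to prove that the quenched response is smooth whenever there is a measure to differentiate. Put $\ua=\essinf\beta$. We show that a random a.c.i.m.\ exists if and only if $\ua<1$ (Proposition~\ref{p:exist}). In that case $\epsilon\mapsto h_\epsilon(\omega)$ is almost surely $C^\infty$ near $0$, in weighted norms that allow a singularity $x^{-\kappa}$ for any $\kappa>\ua$, and the response formula of~\cite{DGS} remains valid (Theorem~\ref{t:main}). The parameters may vanish or exceed $1$. All observables in $L^q$ with $q>1/(1-\ua)$ are covered, and neither this exponent nor the regularity can be improved in general (Theorem~\ref{t:Lq} and Proposition~\ref{p:analytic}). For sequential systems we need only that parameters below some $\gamma<1$ have positive lower density in the past (Theorem~\ref{t:seq}). Boundedness of the parameters is used throughout, and we do not treat unbounded $\beta$.

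The difficulty is that a general ergodic driving produces very long stretches of parameters $\ge1$, to which the memory loss estimates of~\cite{AHNTV,KL1,KL2} do not apply. We bound the effect of a perturbation in terms of the escape rates of the given sequence, with no assumption on these rates (Proposition~\ref{p:key}). It follows that the parameter derivatives of the $n$-th image of Lebesgue measure grow at most like powers of $\log n$. Since these images converge at a polynomial rate, interpolation gives smoothness of the limit.

The decomposition according to the last visit to $[1/2,1]$, and logarithmic bounds for inverse branches, are used for the first derivative in~\cite{BS,K,DL}. The functional behind Proposition~\ref{p:key} is modelled on Kaluza's theorem~\cite{Ka} on reciprocals of log-convex sequences. Monotonicity of a related kind is used by Korepanov and Wei~\cite{KW}, following~\cite{CK}, to prove memory loss for a single LSV map with infinite measure. They verify it by rigorous numerics, whereas our argument needs only an approximate form that holds for all parameters.

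Section~\ref{s:exist} contains the basic estimate and the construction of the random a.c.i.m. Section~\ref{s:finite} deals with finitely many iterates. Smooth response is proved in Section~\ref{s:resp}, and Section~\ref{s:Lq} treats $L^q$ observables and optimality.

\paragraph{Convention.} We write $m$ for Lebesgue measure on $[0,1]$, $m(f)=\int f\,dm$, and $\|f\|_{C^a}=\max_{i\le a}\|f^{(i)}\|_\infty$. Monotonicity is understood in the weak sense. Parameters lie in $[0,B]$ for some $B\ge1$. The constants $C$ and $p$ may change from line to line. They may depend on $B$, on orders of differentiation and on fixed exponents, but not on times or on the parameter sequence unless we say so.

\section{Existence and uniqueness of the random equivariant density}\label{s:exist}

\subsection{Preliminaries}
For $\beta\ge0$ let
\[
T_\beta(x)=\begin{cases}x(1+2^\beta x^\beta),&0\le x<1/2,\\ 2x-1,&1/2\le x\le1.\end{cases}
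\]
Put $Y=[1/2,1]$ and let $g_\beta\colon[0,1]\to[0,1/2]$ be the left inverse branch. It is concave, it increases with $x$ and with $\beta$, and
\begin{equation}\label{e:g}
\tfrac12x\le g_\beta(x)\le x-\tfrac12x^{1+B},\qquad (2+B)^{-1}\le g_\beta'\le1.
\end{equation}
The function $g_\beta(x)$ extends smoothly to $\beta>-1$, $x\in(0,1]$, so parameter derivatives make sense at $\beta=0$. The transfer operator is $\L_\beta=N_\beta+R$, where
\[
N_\beta f=g_\beta'\cdot f\circ g_\beta,\qquad Rf(x)=\tfrac12f\big(\tfrac{x+1}2\big),\qquad x\in(0,1].
\]
Both $N_\beta$ and $R$ preserve the class of nonnegative decreasing functions.

Given a sequence $\bb=(\beta_n)$, we abbreviate $g_n=g_{\beta_n}$, $N_n=N_{\beta_n}$ and $\L_n=\L_{\beta_n}$. For $j\le n$ set
\[
G_{j,n}=g_j\circ\dots\circ g_{n-1},\quad N_{j,n}=N_{n-1}\cdots N_j,\quad \L_{j,n}=\L_{n-1}\cdots\L_j,\quad t_{j,n}=G_{j,n}(1).
\]
Thus $N_{j,n}f=G_{j,n}'\cdot f\circ G_{j,n}$ and $m(N_{j,n}f)=\int_0^{t_{j,n}}f$. By concavity, $G_{j,n}(x)/x$ is decreasing and is at least $G'_{j,n}(x)$. Also $t_{n,n}=1$ and
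\begin{equation}\label{e:t}
t_{j,n}\le t_{j+1,n}\le2t_{j,n},\qquad t_{j,n}\le2t_{j,n+1}.
\end{equation}
For $\gamma>0$ let $\nu_{j,n}(\gamma)=\#\{j\le i<n:\beta_i\le\gamma\}$. We have $g_i\le g_\gamma$ if $\beta_i\le\gamma$, and $g_i(x)\le x$ always. Since $g_\gamma(x)^{-\gamma}\ge x^{-\gamma}(1+x^\gamma)^\gamma\ge x^{-\gamma}+c_\gamma$ with $c_\gamma>0$, it follows that
\begin{equation}\label{e:tail}
t_{j,n}\le C_\gamma(1+\nu_{j,n}(\gamma))^{-1/\gamma}.
\end{equation}

Put $\D=x\frac d{dx}$ and $\ell(x)=1-\log x$. By $\partial$ we denote a directional derivative $\sum_i\delta_i\partial_{\beta_i}$ with $|\delta_i|\le1$. The next lemma extends bounds from~\cite{BT,K,DL} to all orders. It is proved in Subsection~\ref{ss:dist}.

\begin{lemma}\label{l:dist}
Let $a,r\ge0$, let $\varphi\in C^{a+r}(0,1]$ be independent of the parameters, and put $\varphi^*=\max_{i\le a+r}|\D^i\varphi|$. Then
\begin{align}
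|\D^aN_{j,n}\varphi|&\le C\,N_{j,n}\varphi^* &&\text{if }r=0,\label{e:d0}\\
|\D^a\partial^rN_{j,n}\varphi|(x)&\le C\log\frac{x}{G_{j,n}(x)}\;N_{j,n}(\ell^p\varphi^*)(x)&&\text{if }r\ge1.\label{e:d1}
\end{align}
\end{lemma}

\begin{lemma}\label{l:doeblin}
For $\eta\in(0,1/2]$ there is $L=L(\eta)\ge1$, depending only on $\eta$ and $B$, with the following property. If $\psi\ge0$ is Lipschitz on a closed interval $J\subset(0,1]$ of length at least $\eta$, then
\[
\L_{n,n+L}\psi\ge(2+B)^{-L}\big(\sup\nolimits_J\psi-\eta\Lip_J\psi\big)\quad\text{on }(0,1].
\]
\end{lemma}
\begin{proof}
Each inverse branch of $T_\beta$ maps an interval of length $s$ to one of length at most $g_B(s)$. Choose $L$ with $g_B^L(1)\le\eta/2$. A subinterval of $J$ of length $\eta$ that contains a maximum point of $\psi|_J$ then contains the whole image of an inverse branch of order $L$. The derivative of this branch is at least $(2+B)^{-L}$.
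\end{proof}

\subsection{The inhomogeneous equation and loss of memory}
Given functions $s_n$, $n\ge0$, consider
\begin{equation}\label{e:inh}
f_0=s_0,\qquad f_n=\L_{n-1}f_{n-1}+s_n.
\end{equation}
Put $\phi_0=0$ and $\phi_n=Rf_{n-1}$. By induction,
\begin{equation}\label{e:last}
f_n=\sum_{j=0}^nN_{j,n}(\phi_j+s_j).
\end{equation}
For a sequence $e=(e_n)_{n\ge0}$ we write
\[
\br e_k=\sum_{n=0}^kt_{n,k}\,e_n.
\]
For example, $\br{\|\phi\|_\infty}_k=\sum_{n\le k}t_{n,k}\|\phi_n\|_\infty$. For $s\in L^1\cap C^1(0,1]$ and $t\in(0,1]$ define
\[
As(x)=\frac1x\int_0^xs,\qquad W_t(s)=t\Var_{[t,1]}As.
\]

Fix an integer $a\ge B+5$. We say that a decreasing function $\chi\in L^1$ \emph{dominates} $s\in C^a(0,1]$ if
\[
\max_{i\le a}|\D^is|\le\chi\qquad\text{and}\qquad W_t(s)\le\int_0^t\chi\quad\text{for all }t\in(0,1].
\]

\begin{lemma}\label{l:dom}
\textup{(a)} The constant $\Var s+\max_{i\le a}\|\D^is\|_\infty$, if finite, dominates $s$.

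\textup{(b)} If $|\D^is|\le\zeta\in L^1$ for $0\le i\le a+1$, then $s$ is dominated by a function $\chi$ with $\int_0^t\chi\le8\int_0^1\min(1,t/x)\zeta(x)\,dx$ for all $t\in(0,1]$.
\end{lemma}
\begin{proof}
Since $As(x)=\int_0^1s(xu)\,du$, we have $\Var As\le\Var s$, which gives (a). For (b) take $\chi(x)=4m(\zeta)+4\int_x^1\zeta(y)y^{-1}dy$. For $i\le a$ we have $|\D^is(1)|\le\int_Y(2|\D^is|+|(\D^is)'|)\le4m(\zeta)$, and so $|\D^is|\le\chi$. Let $I=\int_0^1\min(1,t/x)\zeta\,dx$. Then $\int_0^t\chi=4t\,m(\zeta)+4I\in[4I,8I]$, while $x(As)'=s-As$ and Fubini's theorem give $W_t(s)\le2I$.
\end{proof}

A sequence $(w_k)_{k\ge0}$ of positive numbers is an \emph{$\eta$-weight} if, for all $k$,
\[
|\log(w_{k+1}/w_k)|\le\eta,\qquad\sum_{n=0}^{k-1}(t_{n+1,k}-t_{n,k})w_n\le(1+\eta)w_k.
\]
The second condition holds for every increasing sequence. In particular, $w\equiv1$ is an $\eta$-weight. The following is our basic estimate. Its proof is given in Subsection~\ref{ss:key}.

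\begin{proposition}\label{p:key}
There are $\eta_0\in(0,1]$ and $C$, depending only on $a$ and $B$, such that the following holds. Let $w$ be an $\eta_0$-weight. Suppose that $m(s_n)=0$, that $\chi_n$ dominates $s_n$, and that
\begin{equation}\label{e:S}
\sum_{n=0}^k\int_0^{t_{n,k}}\chi_n\le Sw_k\qquad\text{for all }k\ge0.
\end{equation}
Then the solution of~\eqref{e:inh} satisfies $\|f_k\|_1+\br{\|\phi\|_{C^a}}_k\le CSw_k$ for all $k\ge0$.
\end{proposition}

\begin{theorem}\label{t:ML}
Let $\gamma>0$, $a=\lceil B\rceil+5$, and let $s\in C^a(0,1]$ satisfy $m(s)=0$. For every sequence of parameters in $[0,B]$,
\[
\|\L_{j,n}s\|_1\le C_\gamma\big(\Var s+\max_{i\le a}\|\D^is\|_\infty\big)\big(1+\nu_{j,n}(\gamma)\big)^{-1/\gamma}.
\]
\end{theorem}
\begin{proof}
Take $j=0$, omit $\gamma$ from $\nu$, and put $w_k=(M+\nu_{0,k})^{-1/\gamma}$. We claim that $w$ is an $\eta_0$-weight for large $M=M(\gamma,B)$. The first condition is clear. For the second, let $\eta\in(0,1)$. If $\nu_{n,k}\le\eta(M+\nu_{0,k})$, then $w_n\le(1-\eta)^{-1/\gamma}w_k$. The other indices, if any, form an interval $0\le n\le n_1$. By~\eqref{e:t} and~\eqref{e:tail}, they contribute at most $M^{-1/\gamma}t_{n_1+1,k}\le CM^{-1/\gamma}\eta^{-1/\gamma}w_k$. Choosing $\eta$ small and then $M$ large proves the claim.

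Now apply Proposition~\ref{p:key} with $s_0=s$ and $s_n=0$ for $n\ge1$. Condition~\eqref{e:S} follows from Lemma~\ref{l:dom}(a) and~\eqref{e:tail}.
\end{proof}

\begin{remark}
Korepanov and Lepp\"anen~\cite{KL2} obtain the rate $n^{-1/\gamma}$ for H\"older densities when $\sup\beta_n<1$ and the upper and lower densities of the times with $\beta_n\le\gamma$ are positive and close. They ask whether the upper density matters. For smooth initial densities, Theorem~\ref{t:ML} shows that it does not. For a single map with $\beta\ge1$ our bound is not optimal: faster, sharp rates are obtained in~\cite{KW} on certain small parameter intervals.
\end{remark}

\subsection{Existence and uniqueness of the random a.c.i.m.}
Let $\ell_+^\infty$ be the set of bounded nonnegative sequences indexed by $\Z$, with the supremum norm. Define
\[
\gamma_*(\bb)=\inf\Big\{\gamma>0:\liminf_{n\to\infty}\nu_{-n,0}(\gamma)/n>0\Big\}.
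\]
This function is shift invariant and $1$-Lipschitz. Theorem~\ref{t:ML} applies to $s=\L_{j-1}1-1=g'_{j-1}-\frac12$, by~\eqref{e:d0}, and gives
\begin{equation}\label{e:incr}
\|\L_{j-1,k}1-\L_{j,k}1\|_1\le C_\gamma(1+\nu_{j,k}(\gamma))^{-1/\gamma}.
\end{equation}
Hence, if $\gamma_*(\bb)<1$, the limits
\[
h_k(\bb)=\lim_{n\to\infty}\L_{k-n,k}1
\]
exist in $L^1$. They are decreasing probability densities with $\L_kh_k=h_{k+1}$. They form the SRB state in the sense of~\cite{R}. A selection of this kind is needed, because equivariant sequences of densities are not unique~\cite[Proposition 24]{DGS}.

Now let $(\Omega,\mathcal F,\PP,\sigma)$ be an invertible ergodic probability preserving system and let $\beta\colon\Omega\to[0,B]$ be measurable. Put $\ua=\essinf\beta$ and $\bb(\omega)=(\beta(\sigma^n\omega))_{n\in\Z}$, and write $\L_\omega^n$ for the operator $\L_{0,n}$ of this sequence. By Birkhoff's theorem, $\gamma_*(\bb(\omega))=\ua$ almost surely.

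\begin{proposition}\label{p:exist}
The skew product $(\omega,x)\mapsto(\sigma\omega,T_{\beta(\omega)}x)$ has an invariant probability measure $\mu\ll\PP\times m$ if and only if $\ua<1$. In that case $\mu$ is unique and its density is $h(\omega)=h_0(\bb(\omega))$.
\end{proposition}
\begin{proof}
If $\ua<1$, then $h(\omega)$ is equivariant, and it is measurable as a limit of measurable $L^1$-valued functions. This proves existence.

Let $\mu\ll\PP\times m$ be any invariant probability measure. Its marginal is $\PP$ by ergodicity, so its density $\tilde h(\omega)$ is a probability density with $\L_\omega^n\tilde h(\omega)=\tilde h(\sigma^n\omega)$ almost surely. Theorem~\ref{t:ML} with $\gamma=B$, and the density of polynomials in $L^1$, show that $\|\L_\omega^ns\|_1\to0$ for every $s\in L^1$ with $m(s)=0$. Hence
\begin{equation}\label{e:conv}
\int_\Omega\|\L^n_{\sigma^{-n}\omega}1-\tilde h(\omega)\|_1\,d\PP=\int_\Omega\|\L^n_\omega(1-\tilde h(\omega))\|_1\,d\PP\to0.
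\end{equation}
This proves uniqueness.

Suppose that $\ua\ge1$ and that such a $\mu$ exists. Every $x>0$ eventually visits $Y$, so $\mu(\Omega\times Y)>0$. By~\eqref{e:conv}, $c_j:=\int_\Omega\int_Y\L_\omega^j1\,dm\,d\PP$ tends to $\mu(\Omega\times Y)$. Since $g_\beta(x)\ge x/(1+2x)$ for $\beta\ge1$, we have $t_{j,n}\ge1/(1+2(n-j))$. Apply~\eqref{e:last} to $f_n=\L_\omega^n1$. The $\phi_j$ are decreasing, so $1\ge\sum_{j=1}^nt_{j,n}m(\phi_j)$. Integration over $\Omega$ gives
\[
1\ge\sum_{j=1}^n\frac{c_{j-1}}{1+2(n-j)}\to\infty,
\]
a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{l:dist}}\label{ss:dist}
Put $y=\log x$, so that $\D=\partial_y$, and let $\Gamma_i(y)=\log G_{i,n}(e^y)$ for $j\le i\le n$. Then
\begin{equation}\label{e:rec}
\Gamma_n=y,\qquad\Gamma_{i+1}=\Gamma_i+\theta(\beta_i,\Gamma_i),\qquad\theta(\beta,v)=\log\big(1+(2e^v)^\beta\big).
\end{equation}
In particular $\Gamma'_{i+1}=(1+\theta_v(\beta_i,\Gamma_i))\Gamma_i'$. Therefore $0<\Gamma_i'\le1$ and
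\begin{equation}\label{e:logG}
\log\Gamma_j'=-\sum_{i=j}^{n-1}\log\big(1+\theta_v(\beta_i,\Gamma_i)\big),\qquad\log G'_{j,n}=\Gamma_j-y+\log\Gamma_j'.
\end{equation}
On $[0,B]\times(-\infty,-\log2]$, both $\theta$ and $\log(1+\theta_v)$ are smooth functions of $\beta$ and $z=(2e^v)^\beta\in(0,1]$ that vanish at $z=0$. Moreover $\theta\asymp z$ and $\theta_v\asymp\beta z$. So their $v$-derivatives of positive order are $O(\theta_v)$, and their derivatives of order $l$ in $(\beta,v)$ are $O(\theta\cdot(1+|v|)^l)$.

Suppose that $|\Gamma_i^{(l)}|\le C\Gamma_i'$ for all $i$ and $1\le l\le a$, as is trivially the case for $a=1$. For the same $l$, the chain rule gives
\[
|(\log\Gamma_j')^{(l)}|\le C\sum_i\theta_v(\beta_i,\Gamma_i)\Gamma_i'=C\sum_i(\Gamma'_{i+1}-\Gamma'_i)\le C,
\]
and hence $|\Gamma_j^{(a+1)}|\le C\Gamma_j'$. By induction, all $y$-derivatives of positive order of $\Gamma_j$ and of $\log G'_{j,n}$ are bounded. Differentiating
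\begin{equation}\label{e:N}
N_{j,n}\varphi=\exp(\log G'_{j,n})\,\varphi(e^{\Gamma_j})
\end{equation}
yields~\eqref{e:d0}.

Next put $\theta_i=\theta(\beta_i,\Gamma_i)$, $Z=\sum_i\theta_i=\log(x/G_{j,n}(x))$ and $\lambda=\ell(G_{j,n}(x))\ge Z$. Let $\Delta$ be a product of factors $\partial_y$ and $\partial$, of positive order. We claim that $\xi_i=\Delta(\Gamma_i-y)$ is $O(Z\lambda^p)$. If this is known for lower orders, then differentiating~\eqref{e:rec} gives
\[
\xi_{i+1}=(1+\theta_v(\beta_i,\Gamma_i))\xi_i+O(\theta_i\lambda^p),\qquad\xi_n=0.
\]
Thus $|\xi_i|\le|\xi_{i+1}|+C\theta_i\lambda^p$, and the claim follows. By~\eqref{e:logG}, also $\Delta\log G'_{j,n}=O(Z\lambda^p)$. If $r\ge1$, every term obtained by applying $\partial_y^a\partial^r$ to~\eqref{e:N} contains a derivative of $\Gamma_j-y$ or of $\log G'_{j,n}$ as a factor. This gives~\eqref{e:d1}.\qed

\subsection{Proof of Proposition~\ref{p:key}}\label{ss:key}
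The idea is as follows. If $Rf$ were replaced by the constant $m(Rf)$, then $W_{t_{n,k}}(f_n)$ would decrease along solutions of the homogeneous equation, at a rate that controls $\phi_n$. For the true operator there is an error. It is small unless $f_n$ changes sign away from the origin, and in that event cancellation reduces the $L^1$ norm. A maximum principle then closes the estimate.

Throughout, $w$ is an $\eta_0$-weight with $\eta_0\le1$. We use three elementary facts. First, if $e\ge0$ and $0\le i\le L$, then~\eqref{e:t} gives
\begin{equation}\label{e:shift}
\sum_{n=0}^kt_{n,k}e_{n+i}\le2^L\br e_{k+L},\qquad\sum_{n=1}^kt_{n,k}e_{n-1}\le2\br e_k.
\end{equation}
Second, $t\,m(\chi)\le\int_0^t\chi$ for decreasing $\chi$, so that~\eqref{e:S} implies $\br{m(\chi)}_k\le Sw_k$. Third, suppose that $x_0\le\lambda_0$, $x_n\le y_{n-1}+\lambda_n$ and $0\le y_n\le\bar yw_n$ for $n\le k$. Summation by parts gives
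\begin{equation}\label{e:abel}
\br{x-y}_k\le\br\lambda_k+\sum_{n<k}(t_{n+1,k}-t_{n,k})y_n-y_k\le\br\lambda_k+(1+\eta_0)\bar yw_k-y_k.
\end{equation}

\begin{lemma}\label{l:flux}
Let $\psi_n\ge0$ be decreasing and put $V_n=\sum_{j=0}^nN_{j,n}\psi_j$. If $m(V_n)\le Kw_n$ for $n\le k$, then $\br{V(\rho)}_k\le6\rho^{-1-B}Kw_k$ for every $\rho\in(0,1]$.
\end{lemma}
\begin{proof}
Apply~\eqref{e:abel} with $x_n=\int_0^\rho V_n$, $y_n=\int_0^{g_n(\rho)}V_n$ and $\lambda_n=m(\psi_n)$. Here $\br\lambda_k\le m(V_k)$. Since $V_n$ is decreasing, \eqref{e:g} gives $x_n-y_n\ge\frac12\rho^{1+B}V_n(\rho)$.
\end{proof}

Set
\[
\Lambda=\sup_k\br{\|\phi\|_{C^a}}_k/w_k,\qquad\Lambda_0=\sup_k\br{\|\phi\|_\infty}_k/w_k.
\]

\begin{lemma}\label{l:LY}
Under the hypotheses of Proposition~\ref{p:key}, with any $\eta_0\le1$ and without the assumption $m(s_n)=0$, we have $\Lambda\le C(\Lambda_0+S)$.
\end{lemma}
\begin{proof}
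By~\eqref{e:d0}, $|G_{j,n}^{(i)}|\le CG'_{j,n}$ on $Y$ for $1\le i\le a+1$, and $G'_{j,n}\le1$. Differentiating~\eqref{e:last} on $Y$, we obtain $\|\phi_{n+1}^{(a)}\|_\infty\le V_n(1/2)$, where $V_n$ is formed from
\[
\psi_j=2^{-a-1}\|\phi_j^{(a)}\|_\infty+C\|\phi_j\|_{C^{a-1}}+C\chi_j.
\]
Fix $k_0$ and write $[e]=\max_{k\le k_0}\br e_k/w_k$. Lemma~\ref{l:flux} and~\eqref{e:shift} give
\[
[\|\phi^{(a)}\|_\infty]\le12\cdot2^{B-a}[\|\phi^{(a)}\|_\infty]+C[\|\phi\|_{C^{a-1}}]+CS.
\]
Now $12\cdot2^{B-a}<1/2$, and $\|\phi\|_{C^{a-1}}\le\eta\|\phi^{(a)}\|_\infty+C_\eta\|\phi\|_\infty$ for every $\eta>0$. Hence $[\|\phi\|_{C^a}]\le C(\Lambda_0+S)$, and we let $k_0\to\infty$.
\end{proof}

\begin{lemma}\label{l:lyap}
Let $f\in L^1\cap C^1(0,1]$ with $m(f)=0$, let $\phi=Rf$ and $\rho,t\in(0,1]$. Suppose that $\varsigma f\ge-b$ on $[\rho/2,1]$ for a sign $\varsigma$ and some $b\ge0$. Then
\[
W_t(\L_\beta f)+t\inf|\phi|\le W_{g_\beta(t)}(f)+t\big(\rho\|\phi'\|_\infty+4b/\rho\big).
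\]
\end{lemma}
\begin{proof}
Write $g=g_\beta$, $\tilde f=\L_\beta f$, $q(x)=g(x)/x$ and $z=\max(t,\rho)$. Then $A\tilde f=u+A\phi$, where $u=q\cdot(Af)\circ g$.

Put $v(x)=\Var_{[g(x),1]}Af$. Since $Af(1)=0$, we have $|(Af)\circ g|\le v$. As $q$ is positive and decreasing, $|u|\le qv$ and $|u'|\le-(qv)'$. Therefore
\begin{equation}\label{e:u}
\Var_{[t,z]}u+|u(z)|\le q(t)v(t)=t^{-1}W_{g(t)}(f).
\end{equation}
Also $\Var_{[t,z]}A\phi\le\rho\|\phi'\|_\infty$.

On $[z,1]$ we use $A\tilde f(x)=-x^{-1}\int_x^1\tilde f$. Splitting $\tilde f$ into its positive and negative parts gives $\Var_{[z,1]}A\tilde f\le z^{-1}\int_z^1|\tilde f|$. The hypothesis implies $|\tilde f|\le\varsigma\tilde f+3b$ on $[\rho,1]$, and $|\phi|\le\varsigma\phi+b$ on $[0,1]$. Hence
\[
\Var_{[z,1]}A\tilde f\le-\varsigma u(z)-\varsigma A\phi(z)+3b/\rho\le|u(z)|-\inf|\phi|+4b/\rho.
\]
Add the bounds on $[t,z]$ and $[z,1]$, and use~\eqref{e:u}.
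\end{proof}

We now prove the proposition. Put
\[
y_n=\|\L_nf_n\|_1,\qquad d_n=\|f_n\|_1-y_n\ge0,\qquad\bar y=\sup_ny_n/w_n.
\]

\paragraph{Reduction.} We may assume that $\Lambda$ and $\bar y$ are finite. Indeed, the estimate at time $k$ does not involve later sources, so we may set all but finitely many $s_n$ and $\chi_n$ equal to zero. Then $|f_n|\le\sum_{j\le n}\L_{j,n}\chi_j$, a decreasing function of bounded integral, and so $y_n$ and $\|\phi_n\|_\infty$ are bounded. For $\epsilon>0$, the sequence $w_k+\epsilon e^{\eta_0k}$ is again an $\eta_0$-weight. For this weight $\bar y$ and $\Lambda_0$ are finite, and so is $\Lambda$ by Lemma~\ref{l:LY}. At the end we let $\epsilon\to0$.

By~\eqref{e:last} and~\eqref{e:abel},
\begin{align}
\|f_k\|_1&\le\br{\|\phi\|_\infty}_k+Sw_k,\label{e:f}\\
\br d_k&\le Sw_k+(1+\eta_0)\bar yw_k-y_k.\label{e:diss}
\end{align}
We claim that for each $\eta\in(0,1/2]$ there are $K,L\ge1$, depending only on $\eta,a,B$, such that if $\eta_0\le1/L$ then
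\begin{equation}\label{e:claim}
\br{\|\phi\|_\infty}_k\le8\eta\Lambda w_k+K\big(Sw_k+\br d_{k+L}\big)\qquad\text{for all }k\ge0.
\end{equation}
Let $L_1=L(\eta)$ be given by Lemma~\ref{l:doeblin}, and put $k_1=k+L_1$. For $\rho\in(0,2^{-L_1}]$, to be chosen in Step 2, set
\[
b_n=\min\Big\{\sup_{[\rho/2,1]}f_n^+,\ \sup_{[\rho/2,1]}f_n^-\Big\}.
\]

\paragraph{Step 1: from the supremum to the infimum.} Choose a sign $\varsigma$ with $\varsigma f_n\ge-b_n$ on $[\rho/2,1]$. Preimages of points of $Y$ of order at most $L_1$ lie in $[2^{-L_1-1},1]\subset[\rho/2,1]$, where $\chi_j\le2^{L_1+1}m(\chi_j)$. Apply Lemma~\ref{l:doeblin} to $(\varsigma f_n)^+$ with $J=Y$. On $Y$ we get
\[
\varsigma f_{n+L_1}\ge(2+B)^{-L_1}\big(\sup\nolimits_Y|f_n|-b_n-\eta\Lip_Yf_n\big)-2^{L_1}b_n-2^{2L_1+1}\sum_{i=1}^{L_1}m(\chi_{n+i}).
\]
Here $\sup_Y|f_n|=2\|\phi_{n+1}\|_\infty$ and $\Lip_Yf_n=4\|\phi'_{n+1}\|_\infty$, while the infimum of the left side is at most $2\inf|\phi_{n+1+L_1}|$. Multiply by $t_{n+1,k}$, sum over $n<k$ and use~\eqref{e:shift}. This gives
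\begin{equation}\label{e:s1}
\br{\|\phi\|_\infty}_k\le2\eta\Lambda w_k+K_1\big(\br{\inf|\phi|}_{k_1}+\br b_{k_1}+Sw_{k_1}\big),
\end{equation}
where $K_1$ does not depend on $\rho$.

\paragraph{Step 2: the infimum.} Apply Lemma~\ref{l:lyap} to $f_n$ with $t=t_{n+1,k_1}$, so that $g_n(t)=t_{n,k_1}$. We have
\[
W_t(f_{n+1})\le W_t(\L_nf_n)+\int_0^t\chi_{n+1},
\]
and $\chi_0$ dominates $f_0$. So the terms $W_{t_{n,k_1}}(f_n)$ telescope when we sum over $n<k_1$, and
\begin{equation}\label{e:s2}
\br{\inf|\phi|}_{k_1}\le(S+\rho\Lambda)w_{k_1}+8\rho^{-1}\br b_{k_1}.
\end{equation}
We fix $\rho$ with $K_1\rho\le\eta$.

\paragraph{Step 3: sign changes.} Let $\eta'\in(0,1/2]$, $L_2=L(\eta')$ and $J=[\rho/2,1]$. By Lemma~\ref{l:doeblin},
\begin{align*}
\|f_n\|_1-\|\L_{n,n+L_2}f_n\|_1&=2m\big(\min\{\L_{n,n+L_2}f_n^+,\L_{n,n+L_2}f_n^-\}\big)\\
&\ge2(2+B)^{-L_2}(b_n-\eta'\Lip_Jf_n).
\end{align*}
By~\eqref{e:inh} and the triangle inequality, the left side is at most $\sum_{i=0}^{L_2-1}(d_{n+i}+2m(\chi_{n+i}))$. By~\eqref{e:d0} and~\eqref{e:last}, $\Lip_Jf_n\le C\rho^{-1}V_n(\rho/2)$, where $V_n$ is formed from $\psi_j=\|\phi_j\|_{C^1}+\chi_j$. Lemma~\ref{l:flux} and~\eqref{e:shift} now give
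\begin{equation}\label{e:s3}
\br b_{k_1}\le\eta'C_\rho(\Lambda+S)w_{k_1}+K_2\big(\br d_{k_1+L_2}+Sw_{k_1+L_2}\big),
\end{equation}
where $C_\rho$ does not depend on $\eta'$. Fix $\eta'$ with $9K_1\rho^{-1}C_\rho\eta'\le\eta$, and put $L=L_1+L_2$. If $\eta_0\le1/L$, then $w_{k+i}/w_k\in[1/3,3]$ for $0\le i\le L$. So \eqref{e:s1}--\eqref{e:s3} yield~\eqref{e:claim}.

\paragraph{Step 4: the maximum principle.} We use~\eqref{e:claim} for two values of $\eta$, and take $\eta_0$ small enough for both. First choose $\eta$ so small that the term $8\eta\Lambda$ can be absorbed by means of Lemma~\ref{l:LY}. Together with~\eqref{e:diss}, this gives
\begin{equation}\label{e:Lam}
\Lambda\le C_0(S+\bar y),
\end{equation}
with $C_0$ depending only on $a$ and $B$.

Next choose $\eta$ with $24\eta C_0\le1/2$. Let $K,L$ be the corresponding constants, and require $K\eta_0\le1/4$. We have
\[
y_{k+L}\le\|f_k\|_1+\sum_{i=1}^Lm(\chi_{k+i})\le\|f_k\|_1+2^LSw_{k+L}.
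\]
Inserting~\eqref{e:f}, \eqref{e:claim}, \eqref{e:Lam} and~\eqref{e:diss}, we obtain for $n=k+L$
\[
y_n\le\tfrac12\bar yw_n+CSw_n+K\big((1+\eta_0)\bar yw_n-y_n\big).
\]
Thus $(1+K)y_n/w_n\le(K+\frac34)\bar y+CS$ for $n\ge L$. The same holds for $n<L$, where $y_n\le\sum_{j\le n}m(\chi_j)\le2^LSw_n$. Taking the supremum gives $\bar y\le CS$. The proposition follows from~\eqref{e:Lam} and~\eqref{e:f}.\qed

\section{Statistical stability in finite time}\label{s:finite}
The next result makes no assumption on the parameters other than the bound $B$.

\begin{theorem}\label{t:finite}
For $a,r\ge0$ there are $C$ and $p$ such that, for all $M\ge2$ and all $\beta_0,\dots,\beta_{M-1}\in[0,B]$,
\[
\|\partial^r\L_{0,M}1\|_1\le C\log^pM,\qquad|\D^a\partial^r\L_{0,M}1|\le C\log^pM\sum_{j=0}^MN_{j,M}(\ell^p).
\]
\end{theorem}
\begin{proof}
Extend the parameter sequence arbitrarily, with $\delta_n=0$ for $n\ge M$. Put $F_n=\L_{0,n}1$, $\varphi_0=1$ and $\varphi_n=RF_{n-1}$. The $\varphi_n$ are jointly smooth in $x\in[0,1]$ and the parameters, and $F_n=\sum_{j\le n}N_{j,n}\varphi_j$. Let $e_j^{a,r}=\max_{i\le r}\|\partial^i\varphi_j\|_{C^a}$. By Lemma~\ref{l:dist} and Leibniz's rule,
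\begin{equation}\label{e:maj}
|\D^a\partial^rF_n|\le C\sum_{j=0}^ne_j^{a+r,r}N_{j,n}(\ell^p).
\end{equation}
In particular $F_n$ is a smooth $L^1$-valued function of the parameters, and $m(\partial^rF_n)=0$ for $r\ge1$.

Distinguishing the cases $t\ge M^{-2}$ and $t<M^{-2}$, we see that $t\ell(t)^p\le C(t\log^pM+M^{-1})$. Since $e_j\le\br e_j$ for $e\ge0$, it follows that
\begin{equation}\label{e:trunc}
\sum_{j\le\min(k,M)}e_j\,t_{j,k}\,\ell(t_{j,k})^p\le C\log^pM\,\sup_n\br e_n.
\end{equation}
Also $m(N_{j,M}\ell^p)\le Ct_{j,M}\ell(t_{j,M})^p$. By~\eqref{e:maj} and~\eqref{e:trunc}, it therefore suffices to prove that
\begin{equation}\label{e:ind}
\sup_k\br{e^{a,r}}_k\le C\log^pM\qquad\text{for all }a\ge B+5.
\end{equation}
We use induction on $r$.

Let $r=0$. The $F_n$ are decreasing, so for $n\ge1$
\[
\|\varphi_n\|_\infty=\tfrac12F_{n-1}(1/2)\le\tfrac12(2+B)F_n(1)=(2+B)\inf\varphi_{n+1}.
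\]
Moreover $\br{\inf\varphi}_k\le m(F_k)=1$. Thus $\br{\|\varphi\|_\infty}_k\le C$ by~\eqref{e:shift}. Lemma~\ref{l:LY}, with $w\equiv1$, $s_0=\chi_0=1$ and no other sources, gives~\eqref{e:ind}.

Let $r\ge1$. Then $f_n=\partial^rF_n$ solves~\eqref{e:inh} with $s_0=0$ and
\[
s_{n+1}=\sum_{i=1}^r\binom ri(\partial^iN_n)\,\partial^{r-i}F_n.
\]
These sources have zero integral and vanish for $n\ge M$. Put $e=e^{a+2r,r-1}$. We use~\eqref{e:d1} for a single step, \eqref{e:maj}, and the inequality $\ell\cdot N_{j,n}\psi\le N_{j,n}(\ell\psi)$ for $\psi\ge0$. They give, for $0\le i\le a+1$,
\[
|\D^is_{n+1}|(x)\le C\log\frac x{g_n(x)}\sum_{j=0}^ne_jN_{j,n+1}(\ell^p)(x).
\]
By Lemma~\ref{l:dom}(b), the left side of~\eqref{e:S} is then at most $C\sum_{j<\min(k,M)}e_jI_{j,k}$, where
\[
I_{j,k}=\sum_{n=j}^{k-1}\int_0^1\min\Big(1,\frac{t_{n+1,k}}x\Big)\log\frac x{g_n(x)}\,N_{j,n+1}(\ell^p)(x)\,dx.
\]

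Substitute $u=G_{j,n+1}(x)$, and write $x_n(u)=G_{j,n}^{-1}(u)$ for $u\le t_{j,n}$. Since $G_{j,n+1}(x)/x$ is decreasing and $G_{j,n+1}(t_{n+1,k})=t_{j,k}$, we have
\[
\min\big(1,t_{n+1,k}/x_{n+1}(u)\big)\le\min(1,t_{j,k}/u).
\]
The logarithm becomes $\log(x_{n+1}(u)/x_n(u))$. Its sum over the indices with $u\le t_{j,n+1}$ telescopes and is at most $\log(1/u)$. Hence
\[
I_{j,k}\le\int_0^1\min(1,t_{j,k}/u)\,\ell(u)^{p+1}du\le Ct_{j,k}\,\ell(t_{j,k})^{p+2}.
\]
By~\eqref{e:trunc} and the induction hypothesis, \eqref{e:S} holds with $w\equiv1$ and $S=C\log^pM$, for a larger $p$. Since $Rf_{n-1}=\partial^r\varphi_n$, Proposition~\ref{p:key} gives~\eqref{e:ind}.
\end{proof}

\section{Quenched smooth response}\label{s:resp}
For $a\ge0$ and $\kappa\in(0,1)$, let $E_{a,\kappa}\subset L^1$ be the Banach space of functions $f\in C^a(0,1]$ with
\[
\|f\|_{a,\kappa}=\max_{i\le a}\sup_{0<x\le1}x^\kappa|\D^if(x)|<\infty.
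\]
Following~\cite{BT}, put $X_\beta=2^\beta g_\beta^{1+\beta}\log(2g_\beta)$. Then $\partial_\beta g_\beta=-X_\beta g_\beta'$, and so $\partial_\beta\L_\beta f=-(X_\beta N_\beta f)'$.

Let $\beta,\delta\colon\Omega\to\mathbb R$ be bounded and measurable. Let $I\ni0$ be a nondegenerate interval such that $\beta+\epsilon\delta\ge0$ for $\epsilon\in I$. Put $\ua_\epsilon=\essinf(\beta+\epsilon\delta)$, and let $\bb_\epsilon(\omega)$ be the parameter sequence of $\beta+\epsilon\delta$. Both $\ua_\epsilon$ and $\gamma_*(\bb_\epsilon(\omega))$ are continuous in $\epsilon$. Hence they agree for all $\epsilon\in I$ when $\omega$ lies in a single invariant set $\Omega'$ of full measure. By Proposition~\ref{p:exist}, the perturbed system has a random a.c.i.m.\ exactly when $\ua_\epsilon<1$, and its density is $h_\epsilon(\omega):=h_0(\bb_\epsilon(\omega))$. Our main result is as follows.

\begin{theorem}\label{t:main}
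Let $\omega\in\Omega'$, $a\ge0$ and $\kappa\in(0,1)$. Then $\epsilon\mapsto h_\epsilon(\omega)$ is a $C^\infty$ map from $\{\epsilon\in I:\ua_\epsilon<\kappa\}$ to $E_{a,\kappa}$. In particular, it is $C^\infty$ with values in $L^1$ at every $\epsilon$ for which a random a.c.i.m.\ exists. If $\ua=\ua_0<\kappa$, then, with $\omega_i=\sigma^{-i}\omega$,
\begin{equation}\label{e:LR}
\frac d{d\epsilon}\Big|_{\epsilon=0}h_\epsilon(\omega)=-\sum_{i=0}^\infty\delta(\omega_{i+1})\,\L^i_{\omega_i}\big(X_{\beta(\omega_{i+1})}N_{\beta(\omega_{i+1})}h(\omega_{i+1})\big)',
\end{equation}
and the series converges unconditionally in $E_{a,\kappa}$.
\end{theorem}

Derivatives at endpoints of $I$ are one-sided. Since $\epsilon\mapsto\bb_\epsilon(\omega)$ is affine, Theorem~\ref{t:main} is a special case of the sequential result below. That result also covers arbitrary smooth families of parameters.

\subsection{Smooth response for sequential dynamics}

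\begin{theorem}\label{t:seq}
Let $k\in\Z$, $a\ge0$ and $\kappa\in(0,1)$. The map $\bb\mapsto h_k(\bb)$ is Fr\'echet $C^\infty$ from the relatively open set $\{\bb\in\ell^\infty_+:\gamma_*(\bb)<\kappa\}$ to $E_{a,\kappa}$. For every $\bd\in\ell^\infty$,
\begin{equation}\label{e:seqLR}
Dh_k(\bb)[\bd]=-\sum_{j<k}\delta_j\,\L_{j+1,k}\big(X_{\beta_j}N_{\beta_j}h_j\big)',
\end{equation}
with unconditional convergence in $E_{a,\kappa}$.
\end{theorem}
\begin{proof}
We may take $k=0$. Fix $\bb^0$ and numbers $\gamma_*(\bb^0)<\gamma<\kappa'<\kappa$. There are $\rho\in(0,1]$, $c>0$ and $n_0\ge2$ such that
\begin{equation}\label{e:freq}
\nu_{-n,0}(\gamma)\ge cn\qquad\text{for }n\ge n_0
\end{equation}
on the convex set $U=\{\bb\in\ell^\infty_+:\|\bb-\bb^0\|_\infty\le\rho\}$. Constants may now depend on these data, but they are uniform on $U$.

Put $h^{(n)}=\L_{-n,0}1$. For $n_0\le n\le n'\le2n$ let $v=h^{(n')}-h^{(n)}$. By~\eqref{e:incr},
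\begin{equation}\label{e:v1}
\|v\|_1\le Cn^{1-1/\gamma}.
\end{equation}
By~\eqref{e:tail}, $G_{-j,0}(x)\le\min\{x,C(1+j)^{-1/\gamma}\}$. With $\eta=\kappa'-\gamma$ we have $(1-\eta)/\gamma>1$, and therefore
\[
\sum_{j\ge0}N_{-j,0}(\ell^p)(x)\le\frac Cx\sum_{j\ge0}G_{-j,0}(x)^{1-\eta}\le Cx^{-\kappa'}.
\]
Theorem~\ref{t:finite} and polarization now give, for all $a$ and $r$,
\begin{equation}\label{e:v2}
\|D^rh^{(n)}\|_{a,\kappa'}\le C\log^pn,
\end{equation}
where the left side is the norm of a multilinear map. By Taylor's formula, each $h^{(n)}$ is a $C^\infty$ map from $U$ to $E_{a,\kappa}$.

We interpolate twice, first in $x$. For $0<\theta\le1/(a+2)$, the Gagliardo--Nirenberg inequality on $Y$ reads $\|f\|_{C^a(Y)}\le C\|f\|_{L^1(Y)}^\theta\|f\|_{C^{a+1}(Y)}^{1-\theta}$. Applied to $u\mapsto v(xu)$, it gives
\[
\max_{i\le a}|\D^iv(x)|\le C\big(x^{-1}\|v\|_1\big)^\theta\big(x^{-\kappa'}\|v\|_{a+1,\kappa'}\big)^{1-\theta}.
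\]
Take also $\theta\le\kappa-\kappa'$. Then~\eqref{e:v1} and~\eqref{e:v2} show that $\|v\|_{a,\kappa}\le Cn^{-\tau}$ for some $\tau>0$.

Next we interpolate in $\bb$. Put $M_r=\sup_U\|D^rv\|_{a,\kappa}$. The Landau--Kolmogorov inequality on the segment joining $\bb,\bb'\in U$ gives
\[
\big\|D^rv(\bb)[\bb'-\bb,\dots,\bb'-\bb]\big\|_{a,\kappa}\le CM_0^{1/2}(M_0+M_{2r})^{1/2}.
\]
The set $U$ contains a ball of $\ell^\infty$ of radius $\rho/2$. A symmetric $r$-linear map is recovered from its homogeneous polynomial by $r$-th finite differences based at any point, and we take the centre of this ball. Hence
\begin{equation}\label{e:v3}
M_r\le CM_0^{1/2}(M_0+M_{2r})^{1/2}\le Cn^{-\tau/2}\log^pn.
\end{equation}
Summing over dyadic blocks, we see that $D^rh^{(n)}$ converges uniformly on $U$ for every $r$. So $h_0$ is $C^\infty$ on $U$.

If $\bd$ vanishes on $\{-n,\dots,-1\}$, then $Dh^{(n)}[\bd]=0$, and so
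\[
\|Dh_0[\bd]\|_{a,\kappa}\le\|Dh_0-Dh^{(n)}\|_{a,\kappa}\|\bd\|_\infty.
\]
The operator norm on the right tends to zero. It follows that $Dh_0[\bd]=\sum_{j<0}\delta_j\partial_{\beta_j}h_0$ for every $\bd$, with unconditional convergence. Finally, $h_0=\L_{j+1,0}\L_{\beta_j}h_j$, where neither $\L_{j+1,0}$ nor $h_j$ depends on $\beta_j$. Differentiating this identity pointwise gives~\eqref{e:seqLR}.
\end{proof}

\subsection{Annealed response}
For averages over $\omega$ we impose a mild condition on the time needed for the ergodic averages to become positive.

\begin{cor}
Suppose that there are $\gamma'\in(0,1)$, $c>0$ and a measurable $n_0\colon\Omega\to[2,\infty)$ such that the sequence $\bb(\omega)$ almost surely satisfies $\nu_{-n,0}(\gamma')\ge cn$ for $n\ge n_0(\omega)$. If $\log n_0\in L^q(\PP)$ for all $q<\infty$, then $\epsilon\mapsto h_\epsilon\in L^1(\PP\times m)$ is $C^\infty$ near $0$ in $I$.
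\end{cor}
\begin{proof}
Condition~\eqref{e:freq} holds around $\bb(\omega)$ with $\rho=(1-\gamma')/2$ and $\gamma=\gamma'+\rho$. The constant in~\eqref{e:v1} does not depend on $n_0$, and neither do the constants in the $L^1$ bound of Theorem~\ref{t:finite}. Repeating~\eqref{e:v3} in the $L^1$ norm and summing over dyadic blocks beyond $n_0(\omega)$ gives
\[
\|\partial_\epsilon^rh_\epsilon(\omega)\|_1\le C\log^pn_0(\omega)
\]
for $\epsilon$ in a neighbourhood of $0$ independent of $\omega$. The right side is integrable, and Taylor's formula completes the proof.
\end{proof}

The hypothesis holds for i.i.d.\ parameters with $\PP(\beta<1)>0$, since $n_0$ then has exponential tails. It also holds with $n_0=2$ if $\esssup\beta<1$. In that case the bounds are uniform in $\omega$, which recovers~\cite[Theorem 5]{DL} and extends it to all orders.

\section{Response for $L^q$ observables and optimality}\label{s:Lq}
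We keep the setting of Theorem~\ref{t:main} and assume that $\ua<1$.

\begin{theorem}\label{t:Lq}
Let $\omega\in\Omega'$, and suppose that $\int_0^1|\psi(x)|x^{-\kappa}dx<\infty$ for some $\kappa\in(\ua,1)$. Then $\epsilon\mapsto\int\psi\,h_\epsilon(\omega)\,dm$ is $C^\infty$ near $0$ in $I$. Its derivative at $0$ is obtained by integrating~\eqref{e:LR} termwise against $\psi$, and the resulting series converges absolutely. This applies to every $\psi\in L^q(m)$ with $q>1/(1-\ua)$.

If $\ua>0$, then for almost every $\omega$ there is $c(\omega)>0$ such that
\begin{equation}\label{e:lower}
\int_0^xh(\omega)\,dm\ge c(\omega)x^{1-\ua}\qquad\text{for all small }x.
\end{equation}
Consequently, some $\psi\in L^{1/(1-\ua)}(m)$ is not integrable with respect to $h(\omega)\,dm$.
\end{theorem}
\begin{proof}
Integration against $\psi$ is a bounded functional on $E_{0,\kappa}$. So the first part follows from Theorem~\ref{t:main} and H\"older's inequality.

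For the second part, equivariance gives $h_0\ge\sum_{j=0}^JN_{-j,0}Rh_{-j-1}$ for every $J$, and each $Rh_{-j-1}$ is decreasing. Hence
\[
\int_0^xh_0\ge\sum_{j=0}^JG_{-j,0}(x)\int_Yh_{-j-1}.
\]
Almost surely all parameters are at least $\ua$. For $x\le1/2$ and $j\le J=\lfloor(2x)^{-\ua}\rfloor$ we therefore have $G_{-j,0}(x)\ge x(1+(2x)^{\ua})^{-j}\ge x/3$. By Birkhoff's theorem, $J^{-1}\sum_{j\le J}\int_Yh_{-j-1}\to\mu(\Omega\times Y)>0$. This proves~\eqref{e:lower}.

If $h(\omega)$ belonged to $L^{1/\ua}$, H\"older's inequality would give $\int_0^xh(\omega)=o(x^{1-\ua})$, contrary to~\eqref{e:lower}. The last assertion follows by duality.
\end{proof}

In the setting of~\cite{DGS} we may take $\kappa=\alpha$. Their condition $\psi\in L^q(x^{-\alpha}dx)$ with $q>\frac{1-\alpha}{1-2\alpha}$ can thus be relaxed to $q=1$.

Finally, $C^\infty$ cannot be replaced by real analytic, even when the unperturbed system is a single map with a small parameter.

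\begin{proposition}\label{p:analytic}
Let $\beta\equiv\alpha\in(0,1)$ and $I=[-\alpha,\alpha]$. Suppose that $\delta\colon\Omega\to\{-1,1\}$ takes both values with positive probability. Then, for almost every $\omega$, the map $\epsilon\mapsto h_\epsilon(\omega)\in L^1$ is not real analytic at $0$.
\end{proposition}
\begin{proof}
Here $\ua_\epsilon=\alpha-|\epsilon|$. Take $\omega\in\Omega'$ satisfying~\eqref{e:lower}. Suppose that $h_\epsilon(\omega)$ extends holomorphically, with values in $L^1$, to a neighbourhood of a disc $|z|\le\rho<\alpha$. For $x\in(0,1)$ the function
\[
u_x(z)=1-\alpha+\frac{\log|\int_0^xh_z(\omega)\,dm|}{\log(1/x)}
\]
is subharmonic. Given $\eta>0$, for all small $x$ we have
\[
u_x\le1\ \text{ on the disc},\qquad u_x(0)\ge-\eta,\qquad u_x(\epsilon)\le\eta-|\epsilon|\ \text{ for }\epsilon\in[-\rho,\rho].
\]
The first bound holds because $\|h_z(\omega)\|_1$ is bounded on the disc, and the second by~\eqref{e:lower}. The third follows from Theorem~\ref{t:main} and compactness: near each $\epsilon_1\in[-\rho,\rho]$ we have $h_\epsilon(\omega)\le Cx^{-\kappa}$ for any $\kappa\in(\alpha-|\epsilon_1|,1)$.

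The function $H(z)=\frac2\pi\operatorname{Im}(z\log z)-\operatorname{Re}z$ is bounded and harmonic in the upper half-disc, and equals $-|z|$ on the real axis. Let $P$ be the harmonic measure of the semicircle in this half-disc, so that $P(z)=O(|z|)$ near $0$. By the maximum principle, $u_x\le\eta+H+(1+\sup|H|)P$. The same argument applies in the lower half-disc. Hence
\[
u_x(z)\le\eta+\tfrac2\pi|\operatorname{Im}z|\log|z|+K|z|\qquad\text{for }0<|z|\le\rho/2,
\]
where $K$ depends only on $\rho$. Averaging over the circle $|z|=s$ gives
\[
-\eta\le u_x(0)\le\eta+\tfrac4{\pi^2}s\log s+Ks.
\]
This is false if we first choose $s$ small and then $\eta$ small.
\end{proof}

\end{document}
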